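\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\supp{\operatorname{supp}}
\def\dom{\operatorname{dom}}
\def\ess{\mathrm{ess}}
\def\env{\mathrm{env}}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\def\AA{\mathcal{A}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\UU{\mathcal{U}}
\def\NO{\mathcal{N}\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Exel crossed products without finite alignment]{Realising the essential $C^*$-algebra of an arbitrary higher-rank graph as an Exel crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

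\begin{abstract}
Brownlowe realised the $C^*$-algebra of a finitely-aligned $k$-graph as an Exel crossed product of its boundary-path space. We compute this crossed product for every $k$-graph, and its reduced version for every graph over a countable cancellative monoid. It is the essential $C^*$-algebra of Spielberg's boundary groupoid. However the crossed product is defined, it cannot always be the full or the reduced algebra of this groupoid: we find two $2$-graphs with conjugate shifts for which these algebras differ. We then compute the $C^*$-envelopes associated to all countable cancellative categories, which settles a question of Li for them, and to all topological graphs over such monoids.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In \cite{b}, Brownlowe showed how to recover the $C^*$-algebra of a higher-rank graph from a dynamical system. A finitely-aligned $k$-graph $\Lambda$ has a locally compact boundary-path space $\partial\Lambda$, on which $\N^k$ acts by partially-defined shifts. The shifts give partial endomorphisms $\alpha_n$ and transfer operators $L_n$ in the spirit of Exel \cite{e1}, and from these one builds a product system $X$. Brownlowe defined the crossed product $C_0(\partial\Lambda)\rtimes_{\alpha,L}\N^k$ to be Sims and Yeend's Cuntz-Nica-Pimsner algebra $\NO(X)$ \cite{sy}, and proved that it is isomorphic to $C^*(\Lambda)$ \cite[Theorem~4.1]{b}.

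At that time finite alignment was needed to define either side of this isomorphism, but both sides have since been defined without it. Spielberg \cite{sp} associates a boundary $\partial\Lambda$, an \'etale groupoid $\GG_\Lambda$ and a Cuntz-Krieger algebra $C^*(\Lambda)=C^*(\GG_\Lambda)$ to every left cancellative small category. Sehnem \cite{s1} associates a covariance algebra to every product system over a submonoid of a group, and this extends the construction of $\NO(X)$ over $\N^k$. She also proved that the reduced covariance algebra is the $C^*$-envelope of the tensor algebra \cite{s2}, and this description makes sense over any cancellative monoid. So one can ask whether Brownlowe's theorem holds for all $k$-graphs, or for all graphs over more general monoids $P$.

The closest results we know of all keep a finiteness or embeddability hypothesis. Carlsen, Larsen, Sims and Vittadello \cite{clsv} treat the compactly-aligned topological $k$-graphs of Yeend \cite{y}. Albandik and Meyer \cite{am} identify the Cuntz-Pimsner algebra of an action by partial local homeomorphisms with a groupoid algebra when $P$ is an Ore monoid and the domains are clopen. Brix, Bruce and Dor-On \cite{bbd} compute the $C^*$-envelope for finitely-aligned graphs over submonoids of groups, for subcategories of groupoids, and for cancellative right LCM monoids. Clark and Fletcher \cite{cf} realise certain reduced algebras of Hausdorff groupoids as covariance algebras, with the algebra of the kernel of a cocycle as coefficients.

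Our main result, Theorem~\ref{main}, says that for every countable cancellative monoid $P$ and every $P$-graph $\Lambda$ we have
\[
C_0(\partial\Lambda)\rtimes^r_{\alpha,L}P\cong C^*_{\ess}(\GG_\Lambda).
\]
The right-hand side is the essential algebra of Kwa\'sniewski and Meyer \cite{km}, a quotient of $C^*_r(\GG_\Lambda)$ which equals it when $\GG_\Lambda$ is Hausdorff. When $P$ embeds in a group we also give a necessary and sufficient condition for the natural map from $C^*(\Lambda)$ to the full crossed product to be an isomorphism. It holds for every finitely-aligned $P$-graph. For $P=\N^k$ the full and reduced crossed products agree, so Brownlowe's crossed product is $C^*_{\ess}(\GG_\Lambda)$ for every $k$-graph.

One might hope that a different definition of the crossed product would give $C^*(\Lambda)$ in all cases. We prove that no definition can. In Theorem~\ref{no go} we construct two $2$-graphs whose shifts are conjugate, but whose Cuntz-Krieger algebras, full or reduced, are not isomorphic. So beyond finite alignment $C^*(\Lambda)$ is not determined by the dynamics, whereas $C^*_{\ess}(\GG_\Lambda)$ always is.

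The usual proofs rely on a spanning family $\{s_\lambda s_\mu^*\}$, which we no longer have. We use instead that every arrow of $\GG_\Lambda$ over a comeagre set of units is a fraction $\lambda\mu^{-1}$, and that the essential algebra can be computed on any such set. The other ingredients have precedents. Exhausting a representation by translates of the Fock representation is the idea behind dilations for Ore semigroups \cite{laca}. Complete isometries of tensor algebras into boundary algebras appear in \cite[Section~3]{s2} and, for Hausdorff groupoids, in \cite[Section~4.1]{bbd}. We recognise $C^*$-envelopes through Arveson's unique extension property, which was recently applied to functions on bisections in \cite{bfk}.

We begin in Section~\ref{prelim} with the definitions. In Section~\ref{actions} we characterise the actions on a space $Z$ whose reduced crossed product is canonically the essential algebra of a groupoid over $Z$. We prove the main result in Section~\ref{graphs}, and give the examples in Section~\ref{examples}. In Section~\ref{connections} we compute the $C^*$-envelope of the operator algebra of a countable cancellative category, and extend our description to topological $P$-graphs and to arbitrary actions. The construction of the boundary of a topological $P$-graph is left for the appendix.

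\section{Preliminaries}\label{prelim}

Throughout, $P$ is a countable cancellative monoid with identity $e$. In a category, $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$. We write $v\Lambda$ and $\Lambda v$ for the arrows with range $v$ and with source $v$.

\subsection{Groupoids and their essential algebras}

Our topological groupoids $\GG$ are second countable and \'etale, with locally compact Hausdorff unit space $Z$. They need not be Hausdorff. We write $\CC(\GG)$ for the span of the spaces $C_c(U)$, for $U$ an open bisection. This is a $*$-algebra under convolution, and $C^*(\GG)$ is its enveloping $C^*$-algebra. The reduced algebra $C^*_r(\GG)$ is its completion in the regular representations
\[
\pi_x(a)\delta_\gamma=\sum_{s(\eta)=r(\gamma)}a(\eta)\delta_{\eta\gamma}\qquad\text{on }\ell^2(\GG x),\quad x\in Z.
\]
A unit $x$ is \emph{Hausdorff} if no net of units converges both to $x$ and to another element of $\GG$. The Hausdorff units form a comeagre set, and the \emph{essential algebra} $C^*_{\ess}(\GG)$ is the quotient of $C^*_r(\GG)$ by the \emph{singular ideal} $\bigcap_{x\text{ Hausdorff}}\ker\pi_x$; see \cite[Section~7, especially Proposition~7.18]{km}. Since countably many open bisections cover $\GG$, every comeagre subset of $Z$ contains an invariant comeagre subset.

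\begin{lemma}\label{dense faithful}
If $Y$ is a dense set of Hausdorff units, then $\bigoplus_{y\in Y}\pi_y$ is a faithful representation of $C^*_{\ess}(\GG)$.
\end{lemma}

\begin{proof}
Let $x$ be a Hausdorff unit and $f\in C_c(U)$. If $x\notin U$, then $f$ vanishes on the units near $x$. For otherwise a net of units in the compact set $\supp f\subseteq U$ would converge to $x$, and a subnet would converge to a point of $U$. So $b|_Z$ is continuous at $x$ for every $b\in\CC(\GG)$. For $a,\xi\in\CC(\GG)$ we have
\[
\|\pi_y(a)(\xi|_{\GG y})\|^2=(\xi^*a^*a\xi)(y)\quad\text{and}\quad\|\xi|_{\GG y}\|^2=(\xi^*\xi)(y),
\]
and the vectors $\xi|_{\GG x}$ are dense in $\ell^2(\GG x)$. Hence $\|\pi_x(a)\|\le\sup_{y\in Y}\|\pi_y(a)\|$.
\end{proof}

\subsection{$P$-graphs and their Cuntz-Krieger algebras}

A \emph{$P$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to P$ such that, whenever $d(\lambda)=pq$, there are unique $\mu,\nu$ with $\lambda=\mu\nu$, $d(\mu)=p$ and $d(\nu)=q$. We write $\Lambda^p=d^{-1}(p)$, so that $\Lambda^e$ is the vertex set $\Lambda^0$. A \emph{$k$-graph} is an $\N^k$-graph. Since $P$ is cancellative, so is $\Lambda$, and distinct $\lambda,\mu\in\Lambda^p$ satisfy $\lambda\Lambda\cap\mu\Lambda=\emptyset$. We call $\Lambda$ \emph{finitely aligned} if each $\lambda\Lambda\cap\mu\Lambda$ is a finite union of sets $\nu\Lambda$.

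The next definitions, from \cite[Sections~2, 5 and 10]{sp}, apply to any countable cancellative category $\Lambda$. Define $\tau_\lambda:s(\lambda)\Lambda\to\lambda\Lambda$ by $\tau_\lambda(\mu)=\lambda\mu$. A \emph{zigzag} is a composition $\zeta$ of these partial bijections and their inverses, and it satisfies $\zeta(\lambda\mu)=\zeta(\lambda)\mu$ for $\lambda\in\dom\zeta$. The domains of zigzags are the \emph{constructible} sets. They are right ideals, and are closed under intersection. Let $\BB$ be the ring of sets they generate, and let $\Omega$ be the spectrum of $\overline{\operatorname{span}}\{\chi_E:E\in\BB\}\subseteq\ell^\infty(\Lambda)$. Each $E\in\BB$ determines a compact open set $\widehat E\subseteq\Omega$.

If $\mathcal F$ is a maximal filter of nonempty constructible sets, then each constructible set either belongs to $\mathcal F$ or is disjoint from a member of $\mathcal F$. So $\mathcal F$ determines a point of $\Omega$, at which $\{\widehat A:A\in\mathcal F\}$ is a neighbourhood base. The \emph{boundary-path space} $\partial\Lambda$ is the closure of the set of these \emph{maximal} points. The zigzags act on $\partial\Lambda$ by partial homeomorphisms. We write $D_\lambda=\widehat{\lambda\Lambda}\cap\partial\Lambda$, we write $r(x)=v$ if $v\in\Lambda^0$ and $x\in D_v$, and we write $\lambda x$ for the image of $x\in D_{s(\lambda)}$ under $\tau_\lambda$.

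\begin{lemma}\label{pi base}
Each $D_\lambda$ is nonempty. Every nonempty open subset of $D_\lambda\cap D_\mu$ contains $D_\nu$ for some $\nu\in\lambda\Lambda\cap\mu\Lambda$.
\end{lemma}

\begin{proof}
The first statement follows from Zorn's lemma. A nonempty open subset of $D_\lambda\cap D_\mu$ contains a maximal point, and hence contains $\widehat A\cap\partial\Lambda$ for some $A$ in the corresponding filter. This filter also contains $\lambda\Lambda$ and $\mu\Lambda$, and any $\nu\in A\cap\lambda\Lambda\cap\mu\Lambda$ will do.
\end{proof}

Spielberg's groupoid $\GG_\Lambda$ consists of the germs $[\zeta,x]$, for $x\in\widehat{\dom\zeta}\cap\partial\Lambda$. Here $[\zeta,x]=[\eta,x]$ if $\zeta$ and $\eta$ agree on some $E\in\BB$ with $x\in\widehat E$. Requiring $E$ to be constructible gives instead the tight groupoid of the inverse semigroup of zigzags \cite{e2,li}. \emph{All our statements and proofs are valid for either choice of $\GG_\Lambda$.} We write $C^*(\Lambda)$, $C^*_r(\Lambda)$ and $C^*_{\ess}(\Lambda)$ for the full, reduced and essential algebras of $\GG_\Lambda$. They are generated by the characteristic functions $s_\lambda$ of the bisections $U_\lambda=\{[\tau_\lambda,x]:x\in D_{s(\lambda)}\}$. For a finitely-aligned $k$-graph, $\partial\Lambda$ and $C^*(\Lambda)$ are the space and the algebra used in \cite{b}; see \cite{fmy,sp}.

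\subsection{Product systems and their crossed products}

A \emph{topological $P$-graph} is a second countable, locally compact Hausdorff category $\Lambda$ with a continuous functor $d:\Lambda\to P$ such that $r$ is continuous, $s$ is a local homeomorphism, and composition $\Lambda^p\times_{s,r}\Lambda^q\to\Lambda^{pq}$ is a homeomorphism for all $p,q$. Katsura's construction \cite{k} completes $C_c(\Lambda^p)$ to a Hilbert $C_0(\Lambda^0)$-bimodule with $\langle f,g\rangle(v)=\sum_{\lambda\in\Lambda^pv}\overline{f(\lambda)}g(\lambda)$. Under convolution these bimodules form a product system $X(\Lambda)$.

The \emph{tensor algebra} of a product system is the closed algebra generated by the creation operators on its Fock module. The Fock module of $X(\Lambda)$ has fibres $\ell^2(\Lambda v)$, on which $f\in C_c(\Lambda)$ acts by
\[
\phi_v(f)\delta_\mu=\sum_{s(\lambda)=r(\mu)}f(\lambda)\delta_{\lambda\mu}.
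\]
So the tensor algebra is the completion $\AA(\Lambda)$ of $C_c(\Lambda)$ in the matrix norms
\begin{equation}\label{fock norm}
\|a\|=\sup_{v\in\Lambda^0}\|\phi_v(a)\|,\qquad a\in M_n(C_c(\Lambda)).
\end{equation}
We define $\AA(\Lambda)$ by the same formulas when $\Lambda$ is a countable cancellative category, or an open Hausdorff subcategory of a groupoid. In each case $v\mapsto\|\xi|_{\Lambda v}\|_2$ is continuous for $\xi\in C_c(\Lambda)$. Hence $v\mapsto\|\phi_v(a)\|$ is lower semicontinuous, and the supremum in (\ref{fock norm}) can be taken over any dense set of vertices.

An \emph{action} $(Z,\sigma)$ of $P$ consists of a second countable, locally compact Hausdorff space $Z$, open sets $Z_p\subseteq Z$, and local homeomorphisms $\sigma_p:Z_p\to Z$, such that $\sigma_e=\operatorname{id}_Z$, $Z_{pq}=\sigma_p^{-1}(Z_q)$ and $\sigma_{pq}=\sigma_q\circ\sigma_p$. Its \emph{category} is the topological $P$-graph $C=\{(x,p):x\in Z_p\}$ with
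\[
r(x,p)=x,\qquad s(x,p)=\sigma_p(x),\qquad (x,p)(\sigma_p(x),q)=(x,pq).
\]
Put $\alpha_p(a)=a\circ\sigma_p$ and $L_p(f)(y)=\sum_{\sigma_p(x)=y}f(x)$. Then the fibre $X_p$ of $X=X(C)$ is the completion of $C_c(Z_p)$, with $f\cdot a=f\alpha_p(a)$ and $\langle f,g\rangle=L_p(\overline fg)$, just as in \cite[Section~5]{b}.

\begin{definition}\label{def cp}
The \emph{reduced crossed product} $C_0(Z)\rtimes^r_{\alpha,L}P$ is the $C^*$-envelope $C^*_{\env}(\AA(C))$. If $P$ is a submonoid of a group, the \emph{crossed product} $C_0(Z)\rtimes_{\alpha,L}P$ is the covariance algebra of $X$.
\end{definition}

The following theorem justifies this terminology, and is all we need to know about covariance algebras; see \cite[Theorem~3.10 and Proposition~4.6]{s1}, \cite{dkkll} and \cite[Theorem~5.1]{s2}.

\begin{thm}[Sehnem]\label{sehnem}
Let $X$ be a product system over a submonoid $P$ of a group $G$, with nondegenerate left actions. Its covariance algebra is generated by a representation $j$ of $X$, and is the full cross-sectional algebra of the Fell bundle whose fibre $B_g$ is the closed span of the elements
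\[
j(x_1)j(x_2)^*\cdots j(x_{2n-1})j(x_{2n})^*,\qquad x_i\in X_{p_i},\quad p_1p_2^{-1}\cdots p_{2n-1}p_{2n}^{-1}=g.
\]
The reduced cross-sectional algebra is isomorphic to the $C^*$-envelope of the tensor algebra, by an isomorphism identifying the two copies of $X$. If $P=\N^k$ and $X$ is compactly aligned, then the covariance algebra is $\NO(X)$.
\end{thm}

In particular, the two crossed products agree when $G$ is amenable \cite[Theorem~20.7]{e3}, and both extend the one in \cite{b}.

\section{The crossed product of a densely directed action}\label{actions}

A \emph{generating subcategory} of a groupoid $\GG$ with unit space $Z$ is an open subcategory $C\supseteq Z$ which is Hausdorff in the relative topology and generates $\GG$ as a groupoid. Extension by zero makes $C_c(C)$ a subalgebra of $\CC(\GG)$. Every element of $\CC(\GG)$ is a finite sum of products of elements of $C_c(C)$ and their adjoints, as one sees using a partition of unity.

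\begin{definition}
Let $C$ be a generating subcategory, or the category of an action. A point $x\in Z$ is \emph{directed} if $\gamma C\cap\eta C\neq\emptyset$ for all $\gamma,\eta\in xC$. We say that $C$, or the action, is \emph{densely directed} if the directed points are dense in $Z$.
\end{definition}

\begin{thm}\label{cone theorem}
Let $C$ be a generating subcategory of $\GG$. The inclusion $C_c(C)\subseteq\CC(\GG)$ extends to an isomorphism $C^*_{\env}(\AA(C))\cong C^*_{\ess}(\GG)$ if and only if $C$ is densely directed.
\end{thm}

To prove this theorem we need two lemmas. A \emph{bisection} of $C$ is a subset on which $r$ and $s$ are injective.

\begin{lemma}\label{baire}
Let $\UU$ be a countable cover of $C$ by open bisections. Then $C$ is densely directed if and only if $r(UC\cap VC)$ is dense in $r(U)\cap r(V)$ for all $U,V\in\UU$. In that case there is an invariant comeagre set of directed points.
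\end{lemma}

\begin{proof}
A point $x\in r(U)\cap r(V)$ lies in the open set $r(UC\cap VC)$ exactly when the arrows of $U$ and $V$ with range $x$ have a common right multiple. So the points that are not directed form the union of the sets $(r(U)\cap r(V))\setminus r(UC\cap VC)$. These are all nowhere dense exactly when the stated condition holds, and otherwise one of them has interior. Now apply the Baire category theorem. The saturation of a meagre set is meagre because $\UU$ is countable.
\end{proof}

For an action, Lemma~\ref{baire} says that being densely directed is equivalent to
\begin{equation}\label{dd}
\bigcup_{n\in pP\cap qP}Z_n\text{ is dense in }Z_p\cap Z_q\quad\text{for all }p,q\in P.
\end{equation}

\begin{lemma}\label{uep}
Let $B$ be a $C^*$-algebra generated by a set $T$, let $\AA$ be the closed algebra generated by $T$, and let $\pi$ be a faithful representation of $B$ on $H$. Suppose that for each $t\in T$ we have $t^*t\in\AA$ and
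\[
H=\overline{\operatorname{span}}\{\pi(t')\xi:\xi\in H,\ t'\in T,\ t^*t'\in\AA\}.
\]
Then $B$ is the $C^*$-envelope of $\AA$.
\end{lemma}

\begin{proof}
Let $\theta:B\to C^*_{\env}(\AA)$ be the canonical surjection, which is completely isometric on $\AA$. The map $\theta(a)\mapsto\pi(a)$ is a completely contractive homomorphism of $\theta(\AA)$. We unitise, and apply Arveson's extension theorem and Stinespring's theorem (see \cite[Chapters~1 and 2]{blm}). This gives a representation $\rho$ of $B$ on a Hilbert space containing $H$ such that $\ker\theta\subseteq\ker\rho$, and such that $\rho(a)$ compresses to $\pi(a)$ for all $a\in\AA$. For $t\in T$ and $\xi\in H$ we have
\[
\|\rho(t)\xi\|^2=\langle\rho(t^*t)\xi,\xi\rangle=\langle\pi(t^*t)\xi,\xi\rangle=\|\pi(t)\xi\|^2.
\]
So $\rho(t)\xi=\pi(t)\xi$, and hence $\rho(a)\xi=\pi(a)\xi$ for all $a\in\AA$. If $t'\in T$ and $t^*t'\in\AA$, then
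\[
\rho(t^*)\pi(t')\xi=\rho(t^*t')\xi=\pi(t^*)\pi(t')\xi.
\]
So $\rho(t^*)$ also agrees with $\pi(t^*)$ on $H$. Thus $\pi$ is a subrepresentation of $\rho$, and $\ker\theta\subseteq\ker\pi=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone theorem}]
Suppose $C$ is densely directed, and let $Y$ be an invariant comeagre set of directed Hausdorff units. Fix $x\in Y$. If $\beta,\gamma\in C$ have a common range in $Y$, then $\beta\mu=\gamma\nu$ for some $\mu,\nu\in C$, and so $\beta^{-1}\gamma=\mu\nu^{-1}$. Since $C$ generates $\GG$ and $Y$ is invariant, repeated use of this identity gives
\begin{equation}\label{fractions}
\GG x=\bigcup_{\eta\in xC}C\eta^{-1}.
\end{equation}
This union is directed, because $x$ is directed and $C\eta^{-1}\subseteq C(\eta\mu)^{-1}$. Each subspace $\ell^2(C\eta^{-1})$ is invariant under $\pi_x(C_c(C))$, and right multiplication by $\eta$ identifies the restricted representation with $\phi_{s(\eta)}$. So for $a\in M_n(C_c(C))$ we have
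\[
\|\pi_x(a)\|=\sup_{\eta\in xC}\|\phi_{s(\eta)}(a)\|.
\]
As $x$ ranges over $Y$, so does $s(\eta)$. By Lemma~\ref{dense faithful} and the remark after (\ref{fock norm}), the norm of $a$ in $M_n(C^*_{\ess}(\GG))$ is therefore its norm in $M_n(\AA(C))$. So $\AA(C)$ embeds completely isometrically in $C^*_{\ess}(\GG)$.

We now apply Lemma~\ref{uep} with $\pi=\bigoplus_{x\in Y}\pi_x$, and with $T$ the union of the $C_c(U)$ over all open bisections $U\subseteq C$. Let $t\in C_c(U)$, so that $t^*t\in C_c(Z)$, and consider a basis vector $\delta_\gamma$. If $r(\gamma)\in r(U)$, then $\delta_\gamma$ is in the range of $\pi(t')$ for some $t'\in C_c(U)$, and $t^*t'\in C_c(Z)$. Otherwise, choose $t'\in C_c(Z)$ which is $1$ at $r(\gamma)$ and $0$ on $r(\supp t)$. Then $\pi(t')\delta_\gamma=\delta_\gamma$ and $t^*t'=0$. So $C^*_{\ess}(\GG)$ is the $C^*$-envelope of $\AA(C)$.

Conversely, suppose $C$ is not densely directed. Shrinking the bisections given by Lemma~\ref{baire}, we find nonempty open bisections $U,V\subseteq C$ with $r(U)=r(V)$ and $UC\cap VC=\emptyset$. Choose $f\in C_c(U)$ and $g\in C_c(V)$ with values in $[0,1]$, which equal $1$ at arrows with the same range $x$. The operators $\phi_y(f)$ and $\phi_y(g)$ are contractions with orthogonal ranges, so the row $(f\ \ g)$ has norm at most $1$ over $\AA(C)$. But $ff^*+gg^*\in C_c(Z)$ takes the value $2$ at $x$, so this row has norm $\sqrt2$ over $C^*_{\ess}(\GG)$.
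\end{proof}

\begin{cor}\label{action cor}
An action $(Z,\sigma)$ of $P$ is densely directed if and only if its category $C$ is a generating subcategory of a groupoid $\GG$ for which $C_c(C)\subseteq\CC(\GG)$ extends to an isomorphism
\[
C_0(Z)\rtimes^r_{\alpha,L}P\cong C^*_{\ess}(\GG).
\]
In that case every groupoid containing $C$ as a generating subcategory has this property.
\end{cor}

\begin{proof}
By Theorem~\ref{cone theorem}, it only remains to find one groupoid containing a densely directed $C$ as a generating subcategory. Let $Y$ be an invariant comeagre set of directed points. The category $C|_Y$ is cancellative, and any two of its arrows with the same range have a common right multiple. By Ore's theorem \cite[Section~II.3]{deh} it embeds in an abstract groupoid $\HH$.

An open bisection $U\subseteq C$ gives a pair $\overline U$, consisting of the homeomorphism $r\circ(s|_U)^{-1}$ and the bisection $U\cap C|_Y$ of $\HH$. These pairs generate an inverse semigroup under coordinatewise operations, and it acts on $Z$ through the first coordinate. Let $\GG$ be the groupoid of germs of this action \cite[Section~4]{e2}. It is second countable, since it is covered by the words in a countable base of bisections. The map sending $\gamma\in U$ to $[\overline U,s(\gamma)]$ is a well-defined functor and a local homeomorphism, and its image generates $\GG$. If $[\overline U,x]=[\overline V,x]$, then the sections $(s|_U)^{-1}$ and $(s|_V)^{-1}$ agree at all points of $Y$ near $x$. Since $Y$ is dense and $C$ is Hausdorff, they agree at $x$. So the functor is injective.
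\end{proof}

\section{The boundary-path product system of a $P$-graph}\label{graphs}

Let $\Lambda$ be a $P$-graph. For $p\in P$ the sets $D_\lambda$, $\lambda\in\Lambda^p$, are disjoint. We define
\[
Z_p=\bigsqcup_{\lambda\in\Lambda^p}D_\lambda\subseteq\partial\Lambda\quad\text{and}\quad\sigma_p(\lambda x)=x\text{ for }\lambda\in\Lambda^p.
\]
By the factorisation property this is an action of $P$ on $\partial\Lambda$. Its product system $X$ is the \emph{boundary-path product system}, and $\chi_{D_\lambda}\in X_{d(\lambda)}$.

If $P$ is a submonoid of a group $G$, then $d(\zeta(\lambda))d(\lambda)^{-1}$ does not depend on $\lambda\in\dom\zeta$. Calling this element $\kappa[\zeta,x]$ defines a continuous cocycle $\kappa:\GG_\Lambda\to G$. The \emph{core} of $C^*(\Lambda)$ is the closure of $\CC(\kappa^{-1}(e))$.

\begin{thm}\label{main}
Let $P$ be a countable cancellative monoid, and let $\Lambda$ be any $P$-graph.
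\begin{enumerate}
\item There is an isomorphism $C^*_{\ess}(\Lambda)\to C_0(\partial\Lambda)\rtimes^r_{\alpha,L}P$ sending $s_\lambda$ to $\chi_{D_\lambda}\in X_{d(\lambda)}$.
\item Suppose $P$ is a submonoid of a group. Then there is a surjective homomorphism $\Phi:C^*(\Lambda)\to C_0(\partial\Lambda)\rtimes_{\alpha,L}P$ with $\Phi(s_\lambda)=j(\chi_{D_\lambda})$. It is an isomorphism if and only if the quotient map $C^*(\Lambda)\to C^*_{\ess}(\Lambda)$ is injective on the core.
\item Suppose in addition that each $\lambda\Lambda\cap\mu\Lambda$ has a finite subset $F$ such that every element of $\lambda\Lambda\cap\mu\Lambda$ has a common extension with an element of $F$. Then $\GG_\Lambda$ is Hausdorff and $\Phi$ is an isomorphism.
\end{enumerate}
\end{thm}

The hypothesis of (3) holds for every finitely-aligned $P$-graph. Since $X$ is compactly aligned for a finitely-aligned $k$-graph \cite[Appendix]{b}, we recover \cite[Theorem~4.1]{b}. Since $\Z^k$ is amenable, (1) gives the following extension of that theorem.

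\begin{cor}\label{k graphs}
For every $k$-graph $\Lambda$ we have $C_0(\partial\Lambda)\rtimes_{\alpha,L}\N^k\cong C^*_{\ess}(\Lambda)$.
\end{cor}

To prove Theorem~\ref{main} we need two results. We state the first for categories, as we use it again in Section~\ref{connections}.

\begin{prop}\label{graph cone}
Let $\Lambda$ be a countable cancellative category. The bisections $U_\lambda$ are disjoint, and $C_\Lambda=\bigsqcup_{\lambda\in\Lambda}U_\lambda$ is a densely directed generating subcategory of $\GG_\Lambda$.
\end{prop}

\begin{proof}
If $[\tau_\lambda,x]=[\tau_\mu,x]$, then $\lambda\nu=\mu\nu$ for some $\nu$, and so $\lambda=\mu$ by right cancellation. Thus $C_\Lambda$ is a disjoint union of open Hausdorff sets, and is Hausdorff. It is a subcategory containing the units, and it generates $\GG_\Lambda$ by the definition of a zigzag. We have $r(U_\lambda)=D_\lambda$ and
\[
r(U_\lambda C_\Lambda\cap U_\mu C_\Lambda)=\bigcup_{\nu\in\lambda\Lambda\cap\mu\Lambda}D_\nu,
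\]
which is dense in $D_\lambda\cap D_\mu$ by Lemma~\ref{pi base}. Now apply Lemma~\ref{baire}.
\end{proof}

\begin{lemma}\label{amenable core}
Under the hypotheses of Theorem~\textup{\ref{main}(3)}, $\GG_\Lambda$ is Hausdorff and $R=\kappa^{-1}(e)$ is amenable.
\end{lemma}

\begin{proof}
For $\lambda,\mu$ and $F$ as in the hypothesis, $(D_\lambda\cap D_\mu)\setminus\bigcup_{\nu\in F}D_\nu$ is open. If it were nonempty it would contain $D_\xi$ for some $\xi\in\lambda\Lambda\cap\mu\Lambda$. But $\xi$ has a common extension with some $\nu\in F$, so $D_\xi$ meets $D_\nu$. Hence this set is empty, and every point of $\partial\Lambda$ is directed.

As in (\ref{fractions}), every arrow of $\GG_\Lambda$ is then of the form $[\tau_\lambda\tau_\mu^{-1},\mu y]$, and it lies in $R$ exactly when $d(\lambda)=d(\mu)$. In that case $\lambda y=\mu y$ forces $\lambda=\mu$. So $R$ is principal, and it is the equivalence relation
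\[
\{(x,x'):\sigma_p(x)=\sigma_p(x')\text{ for some }p\in P\}.
\]
The unit space is closed in $R$, and $R$ is closed in $\GG_\Lambda$, so $\GG_\Lambda$ is Hausdorff.

Put $P(x)=\{p:x\in Z_p\}$. If $\sigma_p(x)=\sigma_p(x')$, then $P(x)\cap pP=P(x')\cap pP$. Since $x$ is directed, $q\in P(x)$ if and only if $qP$ meets $P(x)\cap pP$, and likewise for $x'$. So $P(x)=P(x')$. Enumerate $\Lambda$ and $P=\{p_1,p_2,\dots\}$. Let $q_n(x)$ be the first element of $P(x)$ which lies in $p_iP$ for every $i\le n$ with $p_i\in P(x)$. For $q=q_n(x)$ put $t_n(x)=\lambda\sigma_q(x)$, where $\lambda$ is the first path of degree $q$ with source $r(\sigma_q(x))$. Each $t_n$ is Borel, and $(x,t_n(x))\in R$. If $(x,x')\in R$, then $t_n(x)=t_n(x')$ for all large $n$. So the point masses at $(x,t_n(x))$ form a Borel approximate invariant mean. For second countable Hausdorff \'etale groupoids, Borel amenability implies topological amenability \cite[Section~2]{ren}.
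\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $(\lambda x,d(\lambda))\mapsto[\tau_\lambda,x]$ identifies the category of $(\partial\Lambda,\sigma)$ with $C_\Lambda$, and $\chi_{D_\lambda}$ with $s_\lambda$. So (1) follows from Proposition~\ref{graph cone} and Theorem~\ref{cone theorem}.

For (2), put $\CC_g=\CC(\kappa^{-1}(g))$, so that $\CC(\GG_\Lambda)=\bigoplus_{g\in G}\CC_g$. The space $\CC_g$ is spanned by the words of degree $g$ in the spaces $C_c(Z_p)$ and their adjoints. So (1) and Theorem~\ref{sehnem} identify $B_g$ with the closure of $\CC_g$ in $C^*_{\ess}(\Lambda)$, compatibly with products and adjoints. The resulting maps $\CC_g\to B_g$ give a $*$-homomorphism of $\CC(\GG_\Lambda)$ onto a dense subalgebra of the full cross-sectional algebra. It extends to the required $\Phi$.

If $\Phi$ is injective, then it maps the core isometrically onto $B_e$, and $B_e$ embeds in $C^*_{\ess}(\Lambda)$. Conversely, suppose the full and essential norms agree on $\CC_e$. By the $C^*$-identity they agree on every $\CC_g$. So the maps $\CC_g\to C^*(\Lambda)$ extend to a representation of the Fell bundle $\{B_g\}$, and its integrated form is an inverse for $\Phi$.

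For (3), Lemma~\ref{amenable core} gives $C^*_{\ess}(\Lambda)=C^*_r(\Lambda)$, and also $C^*(R)=C^*_r(R)$ by \cite[Proposition~6.1.8]{adr}. For $a\in\CC_e$, the regular representation of $R$ at $x$ is the restriction of $\pi_x$ to $\ell^2(Rx)$. Hence
\[
\|a\|_{C^*(\Lambda)}\le\|a\|_{C^*(R)}=\|a\|_{C^*_r(R)}\le\|a\|_{C^*_r(\Lambda)},
\]
and the result follows from (2).
\end{proof}

\section{Two $2$-graphs with the same boundary-path product system}\label{examples}

We now show that Corollary~\ref{k graphs} cannot be improved by changing the definition of the crossed product.

\begin{thm}\label{no go}
There are $2$-graphs $\Lambda$ and $\Lambda'$, each with finitely many vertices, such that a homeomorphism $\partial\Lambda'\to\partial\Lambda$ conjugates the two actions of $\N^2$, but
\[
C^*(\Lambda)=C^*_r(\Lambda)\not\cong C^*(\Lambda')=C^*_r(\Lambda')\cong C^*_{\ess}(\Lambda).
\]
In particular, no construction depending only on $(C_0(\partial\Lambda),\N^2,\alpha,L)$, or only on its product system, gives $C^*(\Lambda)$ for all $2$-graphs. The same is true of $C^*_r(\Lambda)$.
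\end{thm}

Let $\Gamma$ be a countable group. Let it act on $N=N_1\sqcup N_2$, by left translation on $N_1=\Gamma\times\N$ and trivially on $N_2=\N$. The graph $\Lambda$ has vertices $v,t,w,y,z$ and $u_g$ for $g\in\Gamma$. Put $z_n=w$ for $n\in N_1$, and $z_n=z$ for $n\in N_2$. For $g\in\Gamma$, $n\in N$ and $m\in N_1$ the edges are
\[
\begin{array}{lllll}
\text{degree }(1,0):&a_g\in u_g\Lambda v,&e_n\in t\Lambda z_n,&h_m\in y\Lambda z;&\\[2pt]
\text{degree }(0,1):&b_g\in u_g\Lambda t,&f_n\in v\Lambda z_n,&c\in t\Lambda y,&l\in w\Lambda z.
\end{array}
\]
The factorisation rules are
\[
a_gf_n=b_ge_{gn}\quad\text{and}\quad e_ml=ch_m.
\]
They give a range- and source-preserving bijection between the two kinds of two-coloured paths of length two, and so they define a $2$-graph \cite{hrsw}.

We obtain $\Lambda'$ by splitting $t$ into two vertices $t_1,t_2$, and each $b_g$ into two edges $b_{g,i}\in u_g\Lambda't_i$. We put $r(c)=t_1$, and for $n\in N_i$ we put $r(e_n)=t_i$ and $a_gf_n=b_{g,i}e_{gn}$. Forgetting the subscript $i$ is a degree-preserving functor $\Lambda'\to\Lambda$. Paths with source $t$ have two lifts and all other paths have one, so we can identify $M=\Lambda z$ with $\Lambda'z$.

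Let $Q=\{v,t\}\cup\{u_g:g\in\Gamma\}$, and define $\mu_v(n)=f_n$, $\mu_t(n)=e_n$ and $\mu_{u_g}(n)=b_ge_n$. Then $M$ is the disjoint union of $\{z,l\}$ and the sets
\[
M_{y,1}=\{h_n:n\in N_1\},\quad M_{q,1}=\{\mu_q(n)l:n\in N_1\},\quad M_{q,2}=\{\mu_q(n):n\in N_2\},
\]
for $q\in Q$. We regard $M_{q,i}$ as indexed by $N_i$.

\begin{lemma}\label{boundary example}
For both graphs, the boundary-path space is the disjoint union of $\{z,l\}$ and the one-point compactifications $M_{q,i}\cup\{\infty_{q,i}\}$, and the two actions of $\N^2$ on this space coincide. The orbits are $M$,
\[
O_1=\{\infty_{q,1}:q\in Q\cup\{y\}\}\quad\text{and}\quad O_2=\{\infty_{q,2}:q\in Q\}.
\]
The isotropy groups over $M,O_1,O_2$ are $1,\Gamma,\Gamma$ in $\GG_\Lambda$, and $1,\Gamma,1$ in $\GG_{\Lambda'}$. The groupoid $\GG_{\Lambda'}$ is Hausdorff.
\end{lemma}

\begin{proof}
Write zigzags as words in the maps $\tau_\varepsilon^{\pm1}$, for $\varepsilon$ an edge or a vertex. If some $\varepsilon$ in a word has source $w$ or $z$, then the domain of the word injects into $w\Lambda=\{w,l\}$ or $z\Lambda=\{z\}$, and so is finite. Call the other words \emph{thick}. The only edges they involve are $c$, the $a_g$, and the $b_g$ or $b_{g,i}$. Give each thick word a \emph{label} in $\Gamma$ by sending $\tau_{a_g}$ to $g$ and the other generators to $1$. Checking the generators, we find the following for a thick word $\zeta$ with label $g$.
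\begin{itemize}
\item[(i)] For both graphs, each $M_{q,i}$ is either disjoint from $\dom\zeta$, or is mapped onto some $M_{q',i}$ by $n\mapsto gn$.
\item[(ii)] For $\Lambda$, each set $K_q=\{\mu_q(n):n\in N\}$, $q\in Q$, is either disjoint from $\dom\zeta$, or is mapped onto some $K_{q'}$ by $n\mapsto gn$.
\end{itemize}
In (ii) we use that no $\mu_q(n)$ lies in $y\Lambda$ or in $c\Lambda$.

We identify the boundary in the same way for both graphs. Every path has an extension in $M$, and $\mu\Lambda=\{\mu\}$ for $\mu\in M$. So by Lemma~\ref{pi base}, $M$ is a dense set of isolated points in $\partial\Lambda$. Hence $C_0(\partial\Lambda)$ is the algebra of functions on $M$ generated by the $\chi_{A\cap M}$, for $A$ constructible. By (i) this algebra lies in the closed span of $c_0(M)$ and the $\chi_{M_{q,i}}$. It contains these functions, because each $M_{q,1}$ is the image of $M_{y,1}=y\Lambda\cap M$ under a zigzag, and $M_{q,2}$ is the complement of $M_{q,1}$ in the set of paths in $M$ whose range is, or lifts, $q$. This gives the description of the space. For $\lambda\in\Lambda$, the set $D_\lambda$ is the closure of $\lambda\Lambda\cap M$, and so it is the union of the $D_{\lambda'}$ over the one or two lifts $\lambda'$ of $\lambda$. Thus the two actions have the same domains $Z_p$. They agree on the dense set $M$, and so they coincide.

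The orbits are as stated by (i), and the isotropy at $z$ is trivial because $z\Lambda=\{z\}$. Only thick words are defined at the points at infinity. For $\Lambda$ put
\[
\zeta_g=\tau_{b_g}^{-1}\tau_{a_g}\tau_{a_1}^{-1}\tau_{b_1}.
\]
This word has label $g$ and domain $K_t\Lambda$, and it fixes $\infty_{t,1}$ and $\infty_{t,2}$. For $\Lambda'$ we define $\zeta_g$ using $b_{g,1}$ and $b_{1,1}$, and it fixes $\infty_{t,1}$.

Two thick words with the same label which fix $\infty_{t,1}$ agree on $M_{t,1}$, and this set is constructible, being the intersection of $\dom\zeta_1$ with the range of $\tau_c$. If $E\in\BB$ and $\infty_{t,1}\in\widehat E$, then $E$ contains all but finitely many elements of $M_{t,1}$. Since $\Gamma$ acts freely on $N_1$, different labels give different germs. So the isotropy at $\infty_{t,1}$ is $\Gamma$ for both graphs.

Now consider $x=\infty_{t,2}$ for $\Lambda$. By (ii), two thick words with the same label which fix $x$ agree on the constructible set $K_t\Lambda$. Also by (ii), a constructible set $A$ contains $K_t$ if $x\in\widehat A$, and meets $K_t$ in a finite set otherwise. So every $E\in\BB$ with $x\in\widehat E$ contains all but finitely many elements of $K_t$. In particular it contains some $e_n$ with $n\in N_1$, and again different labels give different germs. So the isotropy at $x$ is $\Gamma$. For $\Lambda'$, on the other hand, $M_{t,2}$ is the domain of $\tau_{a_1}^{-1}\tau_{b_{1,2}}$, and so is constructible. Every thick word fixing $x$ is the identity on it by (i), and so the isotropy is trivial.

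Finally, a limit of units lies in the isotropy. A nontrivial isotropy arrow of $\GG_{\Lambda'}$ is based at some $\infty_{q,1}$, and is the germ of a word which moves every point of $M_{q,1}$. So it has a neighbourhood containing no units. Hence the unit space of $\GG_{\Lambda'}$ is closed, and $\GG_{\Lambda'}$ is Hausdorff.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no go}]
The set $M$ is open and invariant, and its complement is discrete. So for both graphs we have an exact sequence (see \cite[Section~1]{cn})
\begin{equation}\label{ses}
0\to\KK(\ell^2(M))\to C^*(\GG)\to\bigoplus_{i=1,2}\KK(\ell^2(O_i))\otimes C^*(\Gamma_i)\to0,
\end{equation}
where $\GG$ is the groupoid of the graph and $\Gamma_i$ is its isotropy group over $O_i$. If $\Gamma$ is amenable, then the regular representations at $\infty_{t,1}$ and $\infty_{t,2}$ are jointly faithful on the quotient, and $\pi_z$ is faithful on the ideal. So in that case $C^*(\GG)=C^*_r(\GG)$.

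Take $\Gamma=\Z/2\Z$, so that $|O_1|=5$ and $|O_2|=4$. The quotient in (\ref{ses}) is $M_5(\C)^2\oplus M_4(\C)^2$ for $\Lambda$, and $M_5(\C)^2\oplus M_4(\C)$ for $\Lambda'$. Finite-dimensional representations vanish on $\KK(\ell^2(M))$. So $C^*(\Lambda)$ has two inequivalent four-dimensional irreducible representations, and $C^*(\Lambda')$ has only one. Since the actions are conjugate and $\GG_{\Lambda'}$ is Hausdorff, Corollary~\ref{k graphs} gives $C^*_{\ess}(\Lambda)\cong C^*_{\ess}(\Lambda')=C^*_r(\Lambda')$.
\end{proof}

In this example the obstruction is the singular ideal. The next result shows that $\Phi$ can fail to be injective for Hausdorff groupoids as well, and that the crossed product need not be nuclear. A related example, of a product system of Hilbert spaces over $\N^2$ giving a non-exact algebra, is \cite[Example~5.1]{kp}.

\begin{prop}\label{nonnuclear}
Let $\Lambda'$ be the $2$-graph built from a countable group $\Gamma$. Then $C^*_r(\Gamma)$ is a quotient of a corner of $C_0(\partial\Lambda')\rtimes_{\alpha,L}\N^2$, and $\Phi$ is injective if and only if $\Gamma$ is amenable.
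\end{prop}

\begin{proof}
The crossed product is $C^*_r(\Lambda')$, and $\pi_z$ represents it faithfully on $\ell^2(M)$ by Lemma~\ref{dense faithful}. Let $W=M_{t,1}\cup\{\infty_{t,1}\}$, and let $w_g$ be the characteristic function of $\{[\zeta_g,x]:x\in W\}$. By (i), the corner defined by $\chi_W$ acts on $\ell^2(N_1)$ as the closed span of the compact operators and the $w_g$. The $w_g$ act as an infinite multiple of the regular representation of $\Gamma$, so the quotient of the corner by the compact operators is $C^*_r(\Gamma)$.

If $\Gamma$ is amenable, we saw above that $C^*(\Lambda')=C^*_r(\Lambda')$. If not, there is a finite set $F\subseteq\Gamma$ for which $\sum_{g\in F}w_g$ has norm less than $|F|$ in $C^*_r(\Lambda')$. By (\ref{ses}) and the trivial representation of $\Gamma$, it has norm $|F|$ in $C^*(\Lambda')$.
\end{proof}

\section{Connections to other operator algebras}\label{connections}

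Theorem~\ref{main} concerns the tensor algebra with coefficients in $C_0(\partial\Lambda)$. In this section we show that the smaller algebra $\AA(\Lambda)$ has the same $C^*$-envelope, in two settings which each contain the $P$-graphs.

\subsection{Cancellative categories}

For a countable cancellative category $\Lambda$, the algebra $\AA(\Lambda)$ is the closed algebra generated by the left regular representation on $\ell^2(\Lambda)$. Li asked whether its $C^*$-envelope is the boundary quotient $C^*_r(\Lambda)$. The question is posed for all left cancellative categories in \cite[Section~1]{bbd}, where it is answered positively for the classes listed in our introduction.

\begin{thm}\label{categories}
For every countable cancellative category $\Lambda$, the map $\delta_\lambda\mapsto s_\lambda$ extends to an isomorphism $C^*_{\env}(\AA(\Lambda))\cong C^*_{\ess}(\Lambda)$.
\end{thm}

\begin{proof}
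For $x\in\partial\Lambda$, Proposition~\ref{graph cone} identifies $C_\Lambda x$ with $\Lambda r(x)$, and $\phi_x(s_\lambda)$ with $\phi_{r(x)}(\delta_\lambda)$. Every vertex is of the form $r(x)$. So $\AA(\Lambda)$ embeds completely isometrically in $\AA(C_\Lambda)$, and hence in $C^*_{\ess}(\Lambda)$ by Theorem~\ref{cone theorem}.

Let $W_\lambda$ be the union of $D_\lambda$ and all the $D_\mu$ which are disjoint from it. It is open, and it is dense by Lemma~\ref{pi base}. Choose an invariant comeagre set $Y\subseteq\bigcap_\lambda W_\lambda$ of Hausdorff units. We apply Lemma~\ref{uep} with $T=\{s_\lambda:\lambda\in\Lambda\}$ and $\pi=\bigoplus_{x\in Y}\pi_x$. Fix $\lambda$ and a basis vector $\delta_\gamma$. Then $r(\gamma)\in D_\mu$ for some $\mu$ with $\mu=\lambda$ or $D_\mu\cap D_\lambda=\emptyset$. So $\delta_\gamma$ is in the range of $\pi(s_\mu)$, and $s_\lambda^*s_\mu$ is $s_{s(\lambda)}$ or $0$. The result follows.
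\end{proof}

\begin{cor}
For a countable cancellative category $\Lambda$, the boundary quotient $C^*_r(\Lambda)$ is canonically the $C^*$-envelope of $\AA(\Lambda)$ if and only if its singular ideal is zero. For the $2$-graph $\Lambda$ of Theorem~\textup{\ref{no go}}, the two algebras are not even abstractly isomorphic.
\end{cor}

\subsection{Topological $P$-graphs and arbitrary actions}

Let $\Lambda$ be a topological $P$-graph. A \emph{slice} is an open subset of some $\Lambda^p$ on which $s$ is injective. If $\Lambda$ acts on a space $Z$ with anchor map $r:Z\to\Lambda^0$, then for $f\in C_c(\Lambda^p)$ and a function $h$ on $Z$ we put
\begin{equation}\label{operations}
(f\otimes h)(\lambda x)=f(\lambda)h(x)\quad(\lambda\in\Lambda^p),\qquad(f\cdot h)(x)=\sum_{\lambda\in\Lambda^pr(x)}f(\lambda)h(\lambda x),
\end{equation}
with $f\otimes h=0$ off $\Lambda^pZ$. We use this notation only when $(\lambda,x)\mapsto\lambda x$ is injective on $\Lambda^p\times_{s,r}Z$. The following result is proved in the appendix.

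\begin{prop}\label{top boundary}
There are a second countable, locally compact Hausdorff space $\partial\Lambda$, a proper continuous surjection $r:\partial\Lambda\to\Lambda^0$, and an action of $\Lambda$ on $\partial\Lambda$, with the following properties.
\begin{itemize}
\item[(a)] Each map $\Lambda^p\times_{s,r}\partial\Lambda\to\partial\Lambda$ is a homeomorphism onto an open set $Z_p$.
\item[(b)] Every nonempty open subset of $Z_p\cap Z_q$ contains $N\partial\Lambda$ for some nonempty slice $N\subseteq\Lambda^n$ with $n\in pP\cap qP$.
\item[(c)] No proper $C^*$-subalgebra of $C_0(\partial\Lambda)$ contains $C_0(\Lambda^0)\circ r$ and is closed under the operations \textup{(\ref{operations})}.
\end{itemize}
\end{prop}

By (a), the formula $\sigma_p(\lambda x)=x$ defines an action of $P$ on $\partial\Lambda$, and by (b) this action satisfies (\ref{dd}). Let $\GG$ be a groupoid containing its category $C$ as a generating subcategory, as given by Corollary~\ref{action cor}. The next theorem needs no alignment hypothesis; for compactly-aligned topological $k$-graphs a groupoid model for $\NO(X(\Lambda))$ is given in \cite{clsv}.

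\begin{thm}\label{topological}
For every topological $P$-graph $\Lambda$ we have
\[
C^*_{\env}(\AA(\Lambda))\cong C_0(\partial\Lambda)\rtimes^r_{\alpha,L}P\cong C^*_{\ess}(\GG).
\]
In particular, the reduced crossed product of every action of $P$ is the essential algebra of an \'etale groupoid.
\end{thm}

\begin{proof}
The second isomorphism is Corollary~\ref{action cor}. For $f\in C_c(\Lambda^p)$ define $\widetilde f\in C_c(Z_p)$ by $\widetilde f(\lambda x)=f(\lambda)$; its support is compact because $r$ is proper. Identifying $Cx$ with $\Lambda r(x)$ turns $\phi_x(\widetilde f)$ into $\phi_{r(x)}(f)$. Since $r$ is onto, $f\mapsto\widetilde f$ embeds $\AA(\Lambda)$ completely isometrically in $\AA(C)\subseteq C^*_{\ess}(\GG)$.

Let $T$ be the set of all $\widetilde f$ with $f$ supported in a slice. Suppose $f,g\in C_c(U)$ for a slice $U$, with $g=1$ on $\supp f$. For $h\in C_0(\partial\Lambda)$ we have
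\[
\widetilde f\,h\,\widetilde g^{\,*}=f\otimes h\quad\text{and}\quad\widetilde g^{\,*}h\,\widetilde f=f\cdot h.
\]
So (c) shows that $C^*(T)$ contains $C_0(\partial\Lambda)$. The products $\widetilde fh$ span $C_c(C)$, and hence $C^*(T)=C^*_{\ess}(\GG)$.

Let $W_p$ be the union of $Z_p$ and all the sets $N\partial\Lambda$, for $N$ a slice, which are disjoint from $Z_p$. It is open, and it is dense by (b). Choose an invariant comeagre set $Y\subseteq\bigcap_pW_p$ of Hausdorff units, and put $\pi=\bigoplus_{x\in Y}\pi_x$. Fix $\widetilde f\in T$ with $f\in C_c(\Lambda^p)$. Each basis vector $\delta_\gamma$ is in the range of $\pi(\widetilde g)$ for some $g\in C_c(N)$, where $N$ is a slice with $N\subseteq\Lambda^p$ or $N\partial\Lambda\cap Z_p=\emptyset$. In the first case $\widetilde f^*\widetilde g=\langle f,g\rangle\circ r\in\AA(\Lambda)$, and this also covers $g=f$. In the second case $\widetilde f^*\widetilde g=0$. So Lemma~\ref{uep} gives the first isomorphism. For the last statement, take $\Lambda$ to be the category of the action.
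\end{proof}

\subsection{Conclusion}

For graphs over countable cancellative monoids, the reduced Exel crossed product of the boundary-path space is always the essential algebra of the graph, and the full and reduced algebras are not in general determined by the shifts. Two limits of these results should be noted. The criterion in Theorem~\ref{main}(2) is analytic rather than combinatorial; by Proposition~\ref{nonnuclear}, already for $2$-graphs it includes the amenability of an arbitrary countable group. We also use right cancellation to embed $C_\Lambda$ in $\GG_\Lambda$, and we do not compute the $C^*$-envelope for categories which are only left cancellative.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{top boundary}]
The category $\Lambda$ acts on itself by composition. Let $\DD$ be the smallest $C^*$-subalgebra of $C_b(\Lambda)$ which contains $C_0(\Lambda^0)\circ r$ and is closed under the operations (\ref{operations}). By a partition of unity it is enough to use functions $f$ supported in slices, and then $f\otimes h$ and $f\cdot h$ have norm at most $\|f\|_\infty\|h\|_\infty$. So $\DD$ is separable. Both $f\otimes h$ and $f\cdot h$ vanish off $r^{-1}(K)$ for some compact $K\subseteq\Lambda^0$, so $C_0(\Lambda^0)\circ r$ contains an approximate identity for $\DD$. Hence the spectrum $\Omega$ of $\DD$ has a proper continuous map $r:\Omega\to\Lambda^0$. Evaluation gives a continuous map $\iota:\Lambda\to\Omega$ with dense range, and $r\circ\iota=r$.

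\smallskip
\emph{The action on $\Omega$.} Let $\lambda\in\Lambda^p$ and $x\in\Omega$ with $s(\lambda)=r(x)$. Choose a slice $U\ni\lambda$ and $f\in C_c(U)$ with $f(\lambda)\neq0$. Choose $\mu_i\in\Lambda$ with $\iota(\mu_i)\to x$. For large $i$ there is $\lambda_i\in U$ with $s(\lambda_i)=r(\mu_i)$, and $\lambda_i\to\lambda$. For $h\in\DD$ we have
\[
h(\lambda_i\mu_i)=(f\cdot h)(\mu_i)/f(\lambda_i)\longrightarrow x(f\cdot h)/f(\lambda).
\]
So $\iota(\lambda_i\mu_i)$ converges to a point $\lambda x\in\Omega$ which is independent of the choices. The formula shows that $(\lambda,x)\mapsto\lambda x$ is continuous. It extends composition, and so it is an action.

Passing to the limit gives $(\lambda x)(g\otimes h)=g(\lambda)x(h)$ for $g\in C_c(\Lambda^p)$ and $h\in\DD$. Note that $g\otimes1\in\DD$, since it equals $g\otimes(a\circ r)$ when $a=1$ on $s(\supp g)$. So $\lambda$ and $x$ can be recovered continuously from $\lambda x$. Conversely, suppose $\omega\in\Omega$ satisfies $\omega(g\otimes1)\neq0$, and let $\iota(\nu_i)\to\omega$. For large $i$ we have $\nu_i=\lambda_i\mu_i$ with $\lambda_i\in\supp g$. Since $r$ is proper, we can pass to a subsequence with $\lambda_i\to\lambda$ and $\iota(\mu_i)\to x$, and then $\omega=\lambda x$. So $\Lambda^p\times_{s,r}\Omega\to\Omega$ is a homeomorphism onto the open set
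\[
\Lambda^p\Omega=\{\omega:\omega(g\otimes1)\neq0\text{ for some }g\in C_c(\Lambda^p)\}.
\]
In particular $\iota^{-1}(U\Omega)=U\Lambda$ for every open $U\subseteq\Lambda^p$, and the operations (\ref{operations}) on $\DD$ agree with those on $C_0(\Omega)$.

\smallskip
\emph{The boundary.} By an \emph{ideal} we mean a nonempty open set $I\subseteq\Lambda$ with $I\Lambda\subseteq I$. Define
\[
\partial\Lambda=\{x\in\Omega:\text{every neighbourhood of $x$ contains $\iota(I)$ for some ideal $I$}\}.
\]
This set is closed. For a slice $U$, left multiplication by $U$ is a homeomorphism of $\{x\in\Omega:r(x)\in s(U)\}$ onto $U\Omega$. The corresponding map $\tau_U:s(U)\Lambda\to U\Lambda$ induces a bijection between the ideals contained in these two sets. Hence $\lambda x\in\partial\Lambda$ if and only if $x\in\partial\Lambda$, which gives (a). Property (c) follows from the minimality of $\DD$, because restriction maps $\DD$ onto $C_0(\partial\Lambda)$ and respects the operations.

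\smallskip
\emph{The map $r:\partial\Lambda\to\Lambda^0$ is onto.} Call $h\in C_b(\Lambda)$ \emph{tame} if, for each $\epsilon>0$, every ideal contains an ideal on which $h$ has oscillation less than $\epsilon$. The tame functions form a $C^*$-algebra. It contains each $a\circ r$, because we can intersect an ideal with $r^{-1}(O)$ for a small open set $O$. Let $h$ be tame, let $f\in C_c(U)$ for a slice $U$, and put $a=f\circ(s|_U)^{-1}\in C_c(\Lambda^0)$. For $\mu\in s(U)\Lambda$ we have
\[
(f\otimes h)(\tau_U(\mu))=a(r(\mu))h(\mu)\quad\text{and}\quad(f\cdot h)(\mu)=a(r(\mu))h(\tau_U(\mu)).
\]
An ideal either misses $U\Lambda$, in which case $f\otimes h$ vanishes on it, or contains $\tau_U(I)$ for some ideal $I\subseteq s(U)\Lambda$. So the first formula shows that $f\otimes h$ is tame. In the same way, the second shows that $f\cdot h$ is tame. Hence every element of $\DD$ is tame.

Let $O\subseteq\Lambda^0$ be a nonempty open set with compact closure, and let $(h_n)$ be dense in $\DD$. Choose ideals $O\Lambda\supseteq I_1\supseteq I_2\supseteq\cdots$ such that $h_1,\dots,h_n$ have oscillation less than $1/n$ on $I_n$. The sets $\iota(I_n)$ lie in the compact set $r^{-1}(\overline O)$, so they converge to a point $x$ of this set, and $x\in\partial\Lambda$ by definition. So $r(\partial\Lambda)$ is dense in $\Lambda^0$. It is also closed, since $r$ is proper.

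\smallskip
\emph{Property} (b). Let $W$ be an open subset of $Z_p\cap Z_q$, and let $x\in W$. Choose a closed neighbourhood $K$ of $x$ in $\Omega$ with $K\subseteq\Lambda^p\Omega\cap\Lambda^q\Omega$ and $K\cap\partial\Lambda\subseteq W$. There is an ideal $I$ with $\iota(I)\subseteq K$, and $I$ contains a nonempty slice $N\subseteq\Lambda^n$ for some $n$. Since $N\subseteq\Lambda^p\Lambda\cap\Lambda^q\Lambda$, we have $n\in pP\cap qP$. Finally, $N\Omega$ is contained in the closure of $\iota(N\Lambda)$, and hence in $K$. So $N\partial\Lambda\subseteq W$.
\end{proof}

\end{document}
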